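\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\USp}{\operatorname{USp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\m}{\mathfrak m}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

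\begin{document}

\title[Sato--Tate distributions and constant terms]
{Auto-correlation functions of Sato--Tate distributions via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Oh expanded the auto-correlation functions of the $57$ Sato--Tate groups
in $\USp(4)$ in symplectic characters, and found the coefficients by means of
crystals and explicit weight vectors. We give a short proof of their theorem.
The Weyl character formula for $\Sp(4)$ is a divided difference in two systems
of coordinates, and one geometric series gives its averages over $\U(1)$ and
$\SU(2)$ in both. The coefficients for all $57$ groups follow, and the
polynomial and periodic functions $\eta_n,\psi_n,\theta_n$ of Lee and Oh all
come from a single product formula.
\end{abstract}

\maketitle

\section{Introduction}

According to the generalized Sato--Tate conjecture (see \cite{KS,FKRS}), the
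normalized Euler factors of a curve of genus $g$ behave like the characteristic
polynomials of random elements of a compact group $H\le \USp(2g)$. The law of
these polynomials is encoded in the auto-correlation functions
\[ \int_H\prod_{j=1}^m\det(I+x_j\gamma)\,d\gamma,\qquad m\ge 1. \]
For $H=\USp(2g)$ they were evaluated by Conrey, Farmer, Keating, Rubinstein and
Snaith \cite{CFKRS}. Bump and Gamburd \cite{BG} then showed, using the dual
Cauchy identity of Jimbo--Miwa \cite{JM} and Howe \cite{Howe}, that the answer
is a monomial times a character of $\Sp(2m)$.

For $g=2$, the work of Fit\'e, Kedlaya, Rotger and Sutherland \cite{FKRS,FKS}
on abelian surfaces and on motives of weight $3$ produced $57$ subgroups of
$\USp(4)$, called Sato--Tate groups. Lee and Oh treated all of them.

\begin{theorem}[\cite{LO}]\label{thm-main}
For each of the $57$ Sato--Tate groups $H\le\USp(4)$ and each $m\ge1$,
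\[
\int_H\prod_{j=1}^m\det(I+x_j\gamma)\,d\gamma
=(x_1\cdots x_m)^2\sum_{b=0}^m\sum_{z=0}^{\lfloor\frac{m-b}2\rfloor}
\m_{(b+2z,b)}\,\chi^{\Sp(2m)}_{(2^{m-b-2z},1^{2z})}.
\]
Here $\m_{(b+2z,b)}$ is the dimension of the space of $H$-invariants in the
irreducible representation of $\Sp(4)$ of highest weight $(b+2z,b)$, and it has
the value shown in Table~\ref{tab-main}.
\end{theorem}

The difficulty lies in the table. In \cite{LO} it is obtained from three
branching rules for Lie subalgebras, Kashiwara--Nakashima tableaux, an inductive
construction of highest weight vectors on which the non-identity components of
$H$ can be followed, and lattice point counts divided into congruence classes.

In this paper we integrate the character directly. Write the eigenvalues of an
element of $\USp(4)$ as $s^{\pm1},t^{\pm1}$, or as $(uv)^{\pm1},(u/v)^{\pm1}$.
Weyl's formula has the same shape in $(s,t)$ as in $(u,v)$, which reflects the
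isomorphism $\mathtt C_2\simeq\mathtt B_2$. Hence a single computation of a few
lines (Lemma~\ref{lem-key}) averages it over $\U(1)$ or $\SU(2)$ in any of the
four variables, while the companion variable stays free. What remains is to
specialize or integrate the free variable. For $32$ of the groups the
coefficient is then read off from the orders of the elements of a finite
rotation group. From representation theory we use only Weyl's character formula,
Weyl's integration formula for $\SU(2)$, and Schur orthogonality.

\medskip

The character identities of Lee and Oh come out of the same computation. The
functions $\psi_n$ and $\xi_2$ below are defined in Section~\ref{sec-g2}.

\begin{theorem}[\cite{LO}]\label{thm-id}
Let $m\ge1$, $n\in\{1,2,3,4,6\}$ and $\kappa_n=-2\cos(2\pi/n)$. Summing on the
right over all $b,z\ge0$ with $b+2z\le m$, we have
\begin{align*}
\tag{1}\prod_{j=1}^m(x_j^2+\kappa_n+x_j^{-2})
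&=\sum\psi_n(z,b)\,\chi^{\Sp(2m)}_{(2^{m-b-2z},1^{2z})},\\
\tag{2}\sum_{Y\subseteq\{1,\dots,m\}}\binom{m-|Y|}{\lfloor (m-|Y|)/2\rfloor}
\prod_{j\in Y}(x_j^2+x_j^{-2})
&=\sum_{b\ \mathrm{even}}(-1)^z\,\chi^{\Sp(2m)}_{(2^{m-b-2z},1^{2z})},\\
\tag{3}\prod_{j=1}^m(x_j+x_j^{-1})
\sum_{k=0}^{\lfloor m/2\rfloor}\chi^{\Sp(2m)}_{(1^{m-2k})}
&=\sum\xi_2(z,b)\,\chi^{\Sp(2m)}_{(2^{m-b-2z},1^{2z})}.
\end{align*}
\end{theorem}

We know of no proof of the whole table other than that of \cite{LO}, but parts
of it, and the general technique, occur elsewhere. The reduction to
multiplicities and the decomposition of $H$ into cosets are taken from
\cite{LO}. King \cite{King} generalized identity (1), and pointed out that its
coefficients can be found by evaluating Weyl's formula at a point $(v,-v)$; we
do the same. Expanding the Weyl denominator in a geometric series is the usual
route to Kostant's multiplicity formula \cite{Kos}. Reeder \cite{Ree} applied it
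along cosets of subtori to find the character of the Weyl group on a zero weight
space. His work is the closest in method to ours, and his formulas for $\Sp(4)$
cover the eight groups $F_*$. Petersen's branching rule \cite{Pet} covers
$G_{3,3}$ and $N(G_{3,3})$, and the restriction to $\U(2)$ belongs to the
setting of Tsukamoto \cite{Tsu}. Coefficient extraction is also how moments of
Sato--Tate groups are computed in \cite{FKS3}. None of these results is assumed
below. Our contribution is the uniform derivation of all $57$ entries.

\subsection{Organization of the paper}
Section~\ref{sec-st} lists the groups, and Section~\ref{sec-dc} reduces
Theorem~\ref{thm-main} to averaging a character. Section~\ref{sec-g1} records
the averages in rank one. Both theorems are deduced in Section~\ref{sec-g2} from
a list of constant terms, which is established in Section~\ref{sec-br}.

\begin{convention}\hfill
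\begin{enumerate}
\item[{\rm(i)}] As in \cite{LO}, $\delta(\cdot)\in\{0,1\}$ is the truth value of
a statement and $\equiv_k$ is congruence modulo $k$. Invariant measures on
groups and cosets have mass $1$, and $i=\sqrt{-1}$.
\item[{\rm(ii)}] $\CT_t$ denotes the constant term in $t$.
\item[{\rm(iii)}] We put $[k]_t=(t^k-t^{-k})/(t-t^{-1})$, and drop the subscript
when it is clear. Thus $[k]_t=t^{k-1}+t^{k-3}+\dots+t^{1-k}$ for $k\ge 1$, and
\[ [k]_{-t}=(-1)^{k-1}[k]_t,\qquad [dk]_t=[d]_t\,[k]_{t^d},\qquad
(1-t^2)[k]_t=t^{1-k}-t^{1+k}. \]
\end{enumerate}
\end{convention}

\section{Sato--Tate groups}\label{sec-st}

We use the names of \cite{FKRS} and the coordinates of \cite{LO}. The symplectic
form has matrix $\sm{0&I_2\\-I_2&0}$ in the basis $e_1,\dots,e_4$. Embed $\U(2)$
in $\USp(4)$ by $M\mapsto\diag(M,\overline M)$. This also embeds $\SU(2)$ and
the group $\U(1)$ of scalar matrices. In $\SU(2)$, the group of unit
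quaternions, let
\[ \mathbf j=\sm{0&1\\-1&0},\qquad \zeta_{2n}=\diag(e^{\pi i/n},e^{-\pi i/n}). \]
Let $\widetilde T=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k,
\frac12(\pm1\pm\mathbf i\pm\mathbf j\pm\mathbf k)\}$ and
$\widetilde O=\langle\widetilde T,\zeta_8\rangle$ be the binary tetrahedral and
octahedral groups. The matrix $J=\sm{0&\mathbf j\\-\mathbf j&0}\in\USp(4)$
satisfies
\begin{equation}\label{eq-J}
J^2=I,\qquad Ju=u^{-1}J\quad(u\in\U(1)),\qquad Jh=hJ\quad(h\in\SU(2)),
\end{equation}
the last because $\mathbf j\,\overline h\,\mathbf j^{-1}=h$.

Let $G_{3,3}=\SU(2)\times\SU(2)$, with the two factors acting on the planes
$\langle e_1,e_3\rangle$ and $\langle e_2,e_4\rangle$. Requiring the first
component, or both components, to be diagonal gives the subgroups $G_{1,3}$ and
$F$. Put $\mathtt a=(\mathbf j,1)$ and $\mathtt b=(1,\mathbf j)$ in $G_{3,3}$,
and $\mathtt c=\diag(\mathbf j,\mathbf j)$.

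\begin{definition}
The Sato--Tate groups are the following. Unless indicated otherwise, $n$ runs
over $1,2,3,4,6$.
\begin{enumerate}
\item The eleven groups $C_n=\langle\U(1),\zeta_{2n}\rangle$,
$D_n=\langle C_n,\mathbf j\rangle$ $(n\ne1)$,
$T=\langle\U(1),\widetilde T\rangle$, $O=\langle\U(1),\widetilde O\rangle$, and
$J(K)=\langle K,J\rangle$ for each of these eleven groups $K$.
\item $C_{n,1}=\langle\U(1),J\zeta_{2n}\rangle$ and
$D_{n,1}=\langle C_{n,1},\mathbf j\rangle$ $(n=2,4,6)$,
$D_{n,2}=\langle C_n,J\mathbf j\rangle$ $(n=3,4,6)$, and
$O_1=\langle T,J(\widetilde O\setminus\widetilde T)\rangle$.
\item $E_n=\langle\SU(2),e^{\pi i/n}\rangle$ with $e^{\pi i/n}\in\U(1)$,
$J(E_n)=\langle E_n,J\rangle$, $\U(2)$ and $N(\U(2))$.
\item $F$, $F_{\mathtt a}$, $F_{\mathtt c}$, $F_{\mathtt{ab}}$,
$F_{\mathtt{ac}}$, $F_{\mathtt a,\mathtt b}$, $F_{\mathtt{ab},\mathtt c}$,
$F_{\mathtt a,\mathtt b,\mathtt c}$, where the subscripts are adjoined to $F$.
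\item $G_{1,3}$, $N(G_{1,3})$, $G_{3,3}$, $N(G_{3,3})$ and $\USp(4)$.
\end{enumerate}
\end{definition}

Here $N(G)$ is the normalizer of $G$. For $G=\U(2)$, $G_{1,3}$, $G_{3,3}$, it
permutes the pairwise non-isomorphic irreducible $G$-summands of $\mathbb C^4$,
and an element of $\USp(4)$ preserving each summand lies in $G$. So $G$ has
index $2$ in $N(G)$, and the other coset is $JG$, $\mathtt aG$, $JG$,
respectively.

\section{Dual Cauchy identity}\label{sec-dc}

Weyl's formula \cite[\S24.2]{FH} gives the irreducible characters of $\Sp(2m)$,
at an element with eigenvalues $x_1^{\pm1},\dots,x_m^{\pm1}$, as
\begin{equation}\label{eq-weyl}
\chi^{\Sp(2m)}_\lambda
=\frac{\det\big([\lambda_k+m+1-k]_{x_j}\big)_{j,k}}{\Delta(x_1,\dots,x_m)},
\qquad \Delta(x_1,\dots,x_m)=\det\big([m+1-k]_{x_j}\big)_{j,k}.
\end{equation}
Since $[k]$ is a monic polynomial of degree $k-1$ in $[2]$, the denominator is
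the Vandermonde product $\prod_{j<k}([2]_{x_j}-[2]_{x_k})$. We need two cases of
the dual Cauchy identity, and include the proof by Laplace expansion given in
\cite{BG}.

\begin{proposition}[\cite{JM,Howe}]
For $m\ge1$,
\begin{align}
\prod_{j=1}^m([2]_{x_j}+[2]_t)
&=\sum_{a=0}^m[a+1]_t\,\chi^{\Sp(2m)}_{(1^{m-a})},\label{eq-dc1}\\
\prod_{j=1}^m([2]_{x_j}+[2]_s)([2]_{x_j}+[2]_t)
&=\sum_{m\ge a\ge b\ge0}\chi^{\Sp(4)}_{(a,b)}(s,t)\,
\chi^{\Sp(2m)}_{(2^{m-a},1^{a-b})}.\label{eq-dc2}
\end{align}
\end{proposition}

\begin{proof}
The left side of \eqref{eq-dc2} is $\Delta(x_1,\dots,x_m,-s,-t)$ divided by
$\Delta(x_1,\dots,x_m)\Delta(-s,-t)$. Expand the first determinant along its
last two rows. After the division, the minor in the columns $[a+2],[b+1]$,
taken with its sign, gives
$(-1)^{a+b}\chi^{\Sp(4)}_{(a,b)}(-s,-t)=\chi^{\Sp(4)}_{(a,b)}(s,t)$, and the
complementary minor gives $\chi^{\Sp(2m)}_{(2^{m-a},1^{a-b})}$. For
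\eqref{eq-dc1}, expand $\Delta(x_1,\dots,x_m,-t)$ along its last row.
\end{proof}

\begin{proposition}\label{prop-red}
If $X$ is a coset of a closed subgroup of $\USp(4)$ containing $-I$, then
\[
\int_X\prod_{j=1}^m\det(I+x_j\gamma)\,d\gamma
=(x_1\cdots x_m)^2\sum_{b=0}^m\sum_{z=0}^{\lfloor\frac{m-b}2\rfloor}
\Big(\int_X\chi^{\Sp(4)}_{(b+2z,b)}\Big)\,\chi^{\Sp(2m)}_{(2^{m-b-2z},1^{2z})}.
\]
\end{proposition}

\begin{proof}
If $\gamma$ has eigenvalues $s^{\pm1},t^{\pm1}$, then
$\det(I+x\gamma)=x^2([2]_x+[2]_s)([2]_x+[2]_t)$. Integrate \eqref{eq-dc2} over
$X$. The terms with $a-b$ odd change sign under $\gamma\mapsto-\gamma$, so they
contribute nothing.
\end{proof}

Every Sato--Tate group $H$ contains $-I$, and the integral of a character over
$H$ is the dimension of the space of $H$-invariants. Therefore only the table
remains to be proved in Theorem~\ref{thm-main}.

\section{Prototype: case $g=1$}\label{sec-g1}

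Let $f(t)=f(t^{-1})$ be a Laurent polynomial, viewed as a function of the
eigenvalues $t^{\pm1}$ of an element of $\SU(2)$. Its average over the diagonal
torus is $\CT_tf$. On the coset of $\mathbf j$ modulo this torus the trace is
zero, so $f$ has the constant value $f(i)$. Finally, Weyl's integration formula
reads
\begin{equation}\label{eq-su2}
\int_{\SU(2)}f=\tfrac12\CT_t\,(1-t^2)(1-t^{-2})f=\CT_t\,(1-t^2)f.
\end{equation}
In particular, the averages of $[2z+1]_t$ over the torus, over its normalizer
and over $\SU(2)$ are
\begin{equation}\label{eq-g1}
1,\qquad \tfrac12\big(1+(-1)^z\big)=\delta(z\equiv_20),\qquad\delta(z=0).
\end{equation}
By \eqref{eq-dc1}, these are the coefficients of the auto-correlation functions
in genus one.

\section{Main results: case $g=2$}\label{sec-g2}

From now on we fix $b,z\ge0$ and write $\chi=\chi^{\Sp(4)}_{(b+2z,b)}$. Set
\begin{equation}\label{eq-A}
A_z(v)=\frac{[b+1]_v\,[z+1]_v\,[z+b+2]_v}{[2]_v},\qquad
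\eta=A_z+A_{z-1},\qquad\psi=(-1)^b(A_z-A_{z-1}).
\end{equation}
One of the three indices in the numerator is even, so $A_z$ is a Laurent
polynomial. It is invariant under $v\mapsto-v$ and $v\mapsto v^{-1}$, and
$A_{-1}=0$. Define the following functions of $(z,b)$:
\begin{gather*}
\eta_n=\eta(e^{\pi i/n}),\qquad\psi_n=\psi(e^{\pi i/n}),\qquad
\theta_n=\tfrac12(\eta_n+\psi_n),\qquad \xi_1=z(b+1)+\lfloor b/2\rfloor+1,\\
\xi_2=\delta(z\equiv_20),\ \ (-1)^z,\ \ -\delta(z\equiv_21),\ \ 0
\qquad\text{for } b\equiv_40,1,2,3,\text{ respectively}.
\end{gather*}
The explicit values of $\eta_n$ and $\psi_n$, which serve as their definitions
in \cite{LO}, are listed in Section~\ref{sub-values}.

\begin{theorem}[Theorem \ref{thm-main}]\label{thm-table}
For every Sato--Tate group $H$, the number $\m_{(b+2z,b)}=\int_H\chi$ is given
by Table~\ref{tab-main}.
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
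\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}
\hline
$H$&$\m_{(b+2z,b)}$&$H$&$\m_{(b+2z,b)}$\\ \hline
$C_1$&$\eta_1$&$C_{2,1}$&$(\eta_1+\psi_2)/2$\\
$C_2$&$(\eta_1+\eta_2)/2$&$C_{4,1}$&$(\eta_1+\eta_2+2\psi_4)/4$\\
$C_3$&$(\eta_1+2\eta_3)/3$&$C_{6,1}$&$(\eta_1+2\eta_3+\psi_2+2\psi_6)/6$\\
$C_4$&$(\eta_1+\eta_2+2\eta_4)/4$&$D_{2,1}$&$(\eta_1+\eta_2+2\psi_2)/4$\\
$C_6$&$(\eta_1+\eta_2+2\eta_3+2\eta_6)/6$&
 $D_{4,1}$&$(\eta_1+3\eta_2+2\psi_2+2\psi_4)/8$\\
$D_2$&$(\eta_1+3\eta_2)/4$&
 $D_{6,1}$&$(\eta_1+3\eta_2+2\eta_3+4\psi_2+2\psi_6)/12$\\
$D_3$&$(\eta_1+3\eta_2+2\eta_3)/6$&$D_{3,2}$&$(\eta_1+2\eta_3+3\psi_2)/6$\\
$D_4$&$(\eta_1+5\eta_2+2\eta_4)/8$&
 $D_{4,2}$&$(\eta_1+\eta_2+2\eta_4+4\psi_2)/8$\\
$D_6$&$(\eta_1+7\eta_2+2\eta_3+2\eta_6)/12$&
 $D_{6,2}$&$(\eta_1+\eta_2+2\eta_3+2\eta_6+6\psi_2)/12$\\
$T$&$(\eta_1+3\eta_2+8\eta_3)/12$&
 $O_1$&$(\eta_1+3\eta_2+8\eta_3+6\psi_2+6\psi_4)/24$\\
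$O$&$(\eta_1+9\eta_2+8\eta_3+6\eta_4)/24$&
 $J(K)$&as for $K$, with each $\eta_n$ replaced by $\theta_n$\\ \hline
$E_1$&$b+1$&$J(E_n)$&
 $\frac12\m_{(b+2z,b)}(E_n)+\frac12(-1)^z\delta(b\equiv_20)$\\
$E_3$&$\lfloor b/3\rfloor+1-\delta(b\equiv_31)$&$\U(2)$&$\delta(b\equiv_20)$\\
$E_n$, $n$ even&$(2\lfloor b/n\rfloor+1)\,\delta(b\equiv_20)$&
 $N(\U(2))$&$\delta(b\equiv_20)\,\delta(z\equiv_20)$\\ \hline
$F$&$\xi_1$&$F_{\mathtt{ac}}$&$(\xi_1+\psi_2+2\psi_4)/4$\\
$F_{\mathtt a}$&$(\xi_1+\xi_2)/2$&
 $F_{\mathtt a,\mathtt b}$&$(\xi_1+2\xi_2+\psi_2)/4$\\
$F_{\mathtt c}$&$(\xi_1+\eta_2)/2$&
 $F_{\mathtt{ab},\mathtt c}$&$(\xi_1+2\eta_2+\psi_2)/4$\\
$F_{\mathtt{ab}}$&$(\xi_1+\psi_2)/2$&$F_{\mathtt a,\mathtt b,\mathtt c}$&
 $(\xi_1+2\xi_2+2\eta_2+\psi_2+2\psi_4)/8$\\ \hline
$G_{1,3}$&$1$&$N(G_{1,3})$&$\delta(z\equiv_20)$\\
$G_{3,3}$&$\delta(z=0)$&$N(G_{3,3})$&$\delta(b\equiv_20)\,\delta(z=0)$\\
$\USp(4)$&$\delta(b=0)\,\delta(z=0)$&&\\ \hline
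\end{tabular}
\medskip
\caption{The coefficients for the $57$ groups}\label{tab-main}
\end{table}

The proof rests on the next proposition, which is proved in
Section~\ref{sec-br}.

\begin{proposition}\label{prop-ct}\hfill
\begin{enumerate}
\item[{\rm(a)}] $\CT_u\,\chi(uv,u/v)=\eta(v)$ \ and \ $\chi(v,-v)=\psi(v)$.
\item[{\rm(b)}] $\CT_v\,(1-v^2)\chi(uv,u/v)=[b+1]_{u^2}$ \ and \
$\CT_t\,(1-t^2)\chi(s,t)=[2z+1]_s$.
\item[{\rm(c)}] $\CT_s\CT_t\,\chi(s,t)=\xi_1$ \ and \ $\CT_t\,\chi(i,t)=\xi_2$.
\item[{\rm(d)}] $\CT_v\,(1-v^2)\psi=(-1)^z\delta(b\equiv_20)$ \ and \
$\CT_v\,(1-v^4)\psi=(-1)^b\delta(z=0)$.
\end{enumerate}
\end{proposition}

Suppose that $\gamma\in\USp(4)$ interchanges two complementary planes $L$ and
$L'$. Then $\det(x-\gamma)=\det(x^2-\gamma^2|_L)$, and so by (a)
\begin{equation}\label{eq-swap}
\chi(\gamma)=\chi(v,-v)=\psi(v)\qquad
\text{if $\gamma^2|_L$ has eigenvalues $v^{\pm2}$}.
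\end{equation}
Now let $u\in\U(1)$, and let $h\in\SU(2)$ have eigenvalues $v^{\pm1}$. The
element $Juh$ interchanges $\langle e_1,e_2\rangle$ and
$\langle e_3,e_4\rangle$, and its square is $h^2$ by \eqref{eq-J}. Thus
\begin{equation}\label{eq-uh}
\chi(uh)=\chi(uv,u/v),\qquad\chi(Juh)=\psi(v).
\end{equation}
We prove Theorem~\ref{thm-table} in the next four subsections.

\subsection{Groups with identity component $\U(1)$}\label{sub-u1}
Let $R_h\in\SO(3)$ be the image of $h\in \SU(2)$; its eigenvalues are
$1,v^{\pm2}$. By \eqref{eq-J}, the rules $uh\mapsto R_h$ and $Juh\mapsto-R_h$
define a homomorphism $N(\U(2))\to\mathrm O(3)$ with kernel $\U(1)$, as in
\cite{FKRS}. If $R_h$ has order $n\in\{1,2,3,4,6\}$, then
$v^2=e^{\pm2\pi i/n}$. By \eqref{eq-uh} and (a), the average of $\chi$ on the
fibre over $R_h$ is then $\eta_n$, and on the fibre over $-R_h$ it is $\psi_n$.
So for each of the $32$ groups $H$ in question, with image $\overline H$,
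\begin{equation}\label{eq-32}
\int_H\chi=\frac1{|\overline H|}\Big(
\sum_{R\in\SO(3),\ R\in\overline H}\eta_{\operatorname{ord}R}
\ +\sum_{R\in\SO(3),\ -R\in\overline H}\psi_{\operatorname{ord}R}\Big).
\end{equation}
For $K=C_n,D_n,T,O$, the image $\overline K$ is the cyclic, dihedral,
tetrahedral or octahedral rotation group. The image of $J(K)$ is
$\overline K\cup-\overline K$. The generators of $C_{n,1}$, $D_{n,1}$,
$D_{n,2}$, $O_1$ show that their images are
$\overline{K_0}\cup-(\overline K\setminus\overline{K_0})$, where respectively
\[ (K,K_0)=(C_n,C_{n/2}),\quad(D_n,D_{n/2}),\quad(D_n,C_n),\quad(O,T), \]
and $D_1=\langle\U(1),\mathbf j\rangle$. The cyclic group has $\varphi(k)$
elements of order $k$ for each $k\mid n$, and the dihedral group has $n$ further
elements of order $2$. The tetrahedral group has $1,3,8$ elements of orders
$1,2,3$, and the octahedral group has six further elements of each of the orders
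$2$ and $4$. With these numbers, \eqref{eq-32} is the first block of
Table~\ref{tab-main}.

\subsection{Groups $E_n$, $J(E_n)$, $\U(2)$ and $N(\U(2))$}\label{sub-e}
By \eqref{eq-su2} and (b), the average of $\chi$ on $u\SU(2)$ is
$[b+1]_{u^2}=\sum u^{2k}$, where $k=b,b-2,\dots,-b$. Averaging over $u\in\U(1)$
gives $\delta(b\equiv_20)$ for $\U(2)$. Averaging over the $2n$-th roots of
unity shows that $\int_{E_n}\chi$ is the number of multiples of $n$ among
$b,b-2,\dots,-b$, which is the tabulated value.

By \eqref{eq-uh}, \eqref{eq-su2} and (d), the average on $Ju\SU(2)$ is
$(-1)^z\delta(b\equiv_20)$ for every $u$. This is therefore the average on
$JE_n$ and on $J\U(2)$, and the entries for $J(E_n)$ and $N(\U(2))$ follow.

\subsection{Groups $F_*$}\label{sub-f}
The quotient $F_{\mathtt a,\mathtt b,\mathtt c}/F$ is the Weyl group, which is
dihedral of order $8$. The average of $\chi$ on a coset of $F$ depends only on
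its conjugacy class in this group, and is as follows:
\[
\begin{array}{c|ccccc}
\text{class}&\{1\}&\{\mathtt a,\mathtt b\}&\{\mathtt{ab}\}&
\{\mathtt c,\mathtt{abc}\}&\{\mathtt{ac},(\mathtt{ac})^{-1}\}\\ \hline
\text{average}&\xi_1&\xi_2&\psi_2&\eta_2&\psi_4
\end{array}
\]
Indeed, an element of $\mathtt aF\subset G_{3,3}$ has first component of trace
zero, so the first two values are given by (c). On $\mathtt{ab}F$ both
components have trace zero, and $\chi=\chi(i,-i)=\psi_2$. The coset $\mathtt cF$
is a union of cosets $h\U(1)$ with $h\in\SU(2)$ of trace zero, and each of these
has average $\eta_2$. An element of $\mathtt{ac}F$ permutes the four coordinate
axes cyclically and has determinant $1$. Its characteristic polynomial is thus
$x^4+1$, and $\chi=\chi(e^{\pi i/4},-e^{\pi i/4})=\psi_4$. The third block of
Table~\ref{tab-main} lists the means of these values over the eight subgroups
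$F_*/F$.

\subsection{Groups $G_{1,3}$, $G_{3,3}$, their normalizers, and $\USp(4)$}
By (b), averaging $\chi$ over the second factor of $G_{3,3}$ leaves the function
$[2z+1]_s$ on the first factor. Hence \eqref{eq-g1} gives the entries for
$G_{1,3}$, $N(G_{1,3})$ and $G_{3,3}$.

An element $\gamma=J\cdot(h_1,h_2)$ of $JG_{3,3}$ interchanges
$L=\langle e_1,e_3\rangle$ and $\langle e_2,e_4\rangle$. We have
$\gamma^2|_L=h_2'h_1$, where $J(1,h_2)J=(h_2',1)$, and this product is Haar
distributed in $\SU(2)$ because $h_1$ is. By \eqref{eq-swap}, and
\eqref{eq-su2} with $t=v^2$, the average on $JG_{3,3}$ is $\CT_v(1-v^4)\psi$.
This equals $(-1)^b\delta(z=0)$ by (d), which gives the entry for $N(G_{3,3})$.

The entry for $\USp(4)$ is Schur orthogonality. Theorem~\ref{thm-table}
follows. \qed

\begin{proof}[Proof of Theorem \ref{thm-id}]
Apply Proposition~\ref{prop-red} to $X=J\zeta_{2n}\U(1)$, $J\SU(2)$ and
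$\mathtt aF$, and divide by $(x_1\cdots x_m)^2$. The averages found in
Sections \ref{sub-u1}--\ref{sub-f} give the three right sides. For the left
sides, note that $x^{-2}\det(I+xJuh)=x^2+x^{-2}-v^2-v^{-2}$. This gives (1). It
also gives (2), because
$\CT_v(1-v^2)(-v^2-v^{-2})^k=\binom k{\lfloor k/2\rfloor}$. On $\mathtt aF$ we
have $x^{-2}\det(I+x\gamma)=[2]_x([2]_x+[2]_t)$ with $t$ uniform on the circle,
and (3) follows by applying $\CT_t$ to \eqref{eq-dc1}.
\end{proof}

\subsection{Values of $\eta_n$ and $\psi_n$}\label{sub-values}
We substitute $v=e^{\pi i/n}$ in \eqref{eq-A}. For $n=1$ we get
$A_z=\frac12(b+1)(z+1)(z+b+2)$, so that
\[ \eta_1=(b+1)(z^2+zb+2z+b/2+1),\qquad\psi_1=(-1)^b(b+1)(z+b/2+1). \]
For $n=2$ we have $[2k+1]=(-1)^k$, $[2k]=0$ and
$[2k]/[2]=[k]_{v^2}=(-1)^{k-1}k$. Hence $2A_z$ equals $z+b+2$, $-(b+1)$,
$-(z+1)$, $0$ for $(z,b)\equiv_2(0,0),(0,1),(1,0),(1,1)$, and
\[
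(\eta_2,\psi_2)=\begin{cases}
\big(\,b/2+\delta(z\equiv_20),\ (-1)^z(z+b/2+1)\,\big)&\text{for even }b,\\
\big(-(b+1)/2,\ (-1)^z(b+1)/2\,\big)&\text{for odd }b.
\end{cases}
\]
For $n=3,4,6$ we have $[2]\neq0$ and $[k]=\sin(k\pi/n)/\sin(\pi/n)$. Adding $n$
to $z$ or to $b$ changes the signs of exactly two factors of $A_z$. So $A_z$,
$\eta_n$ and $(-1)^b\psi_n$ have period $n$ in $z$ and in $b$, and they are
determined by Table~\ref{tab-values}. These are the functions by which $\eta_n$
and $\psi_n$ are defined in \cite[Section~5]{LO}.

\begin{table}[ht]
\[
\begin{array}{c|ccc}
n&A_z(e^{\pi i/n})&\eta_n&\psi_n\\ \hline \\[-2ex]
3&\sm{1&0&0\\0&-1&0\\0&0&0}&\sm{1&0&0\\1&-1&0\\0&-1&0}&
  \sm{1&0&0\\-1&1&0\\0&-1&0}\\[2.5ex]
4&\sm{1&1&0&0\\1&0&-1&0\\0&-1&-1&0\\0&0&0&0}&
  \sm{1&1&0&0\\2&1&-1&0\\1&-1&-2&0\\0&-1&-1&0}&
  \sm{1&-1&0&0\\0&1&-1&0\\-1&1&0&0\\0&-1&1&0}\\[3.5ex]
6&\sm{1&2&2&1&0&0\\2&3&2&0&-1&0\\2&2&0&-2&-2&0\\
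      1&0&-2&-3&-2&0\\0&-1&-2&-2&-1&0\\0&0&0&0&0&0}&
  \sm{1&2&2&1&0&0\\3&5&4&1&-1&0\\4&5&2&-2&-3&0\\
      3&2&-2&-5&-4&0\\1&-1&-4&-5&-3&0\\0&-1&-2&-2&-1&0}&
  \sm{1&-2&2&-1&0&0\\1&-1&0&1&-1&0\\0&1&-2&2&-1&0\\
      -1&2&-2&1&0&0\\-1&1&0&-1&1&0\\0&-1&2&-2&1&0}
\end{array}
\]
\caption{One period, with rows $z=0,\dots,n-1$ and columns $b=0,\dots,n-1$}
\label{tab-values}
\end{table}

\section{Branching rules by constant terms}\label{sec-br}

This section proves Proposition~\ref{prop-ct} from \eqref{eq-weyl} alone. Put
\[ p=b+2z+2,\qquad q=b+1,\qquad S_k=[k-1]+[k-3]+[k-5]+\cdots, \]
where the last sum runs over positive indices only. Multiplying out gives
\begin{equation}\label{eq-add}
[k][l+1]-[k+1][l]=[k-l],\qquad[k+1][l+1]-[k][l]=[k+l+1].
\end{equation}
The second identity with $l=k-1$ telescopes to $S_{2k+1}=[k][k+1]$.

\subsection{From $\mathtt C_2$ to $\mathtt B_2$}
Let $W_{k,l}(s,t)=(s^k-s^{-k})(t^l-t^{-l})-(s^l-s^{-l})(t^k-t^{-k})$, so that
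$\chi=W_{p,q}/W_{2,1}$ by \eqref{eq-weyl}. Comparing the eight monomials on each
side, we see that $W_{k,l}(uv,u/v)=W_{k+l,k-l}(u,v)$. Therefore both $\chi(s,t)$
and $\chi(uv,u/v)$ have the form
\begin{equation}\label{eq-Phi}
\Phi(w,y)=\frac{[P]_w[Q]_y-[Q]_w[P]_y}{w^d+w^{-d}-y^d-y^{-d}}=\Phi(y,w),
\end{equation}
with the following parameters:
\begin{align*}
\chi(s,t)&=\Phi(s,t)&&\text{for }\ d=1,\quad (P,Q)=(p,q),\\
\chi(uv,u/v)&=\Phi(u,v)&&\text{for }\ d=2,\quad (P,Q)=(2z+2b+3,\,2z+1).
\end{align*}

\begin{lemma}\label{lem-key}
In both cases, with the right sides taken in the variable $y$,
\[ \CT_w\Phi=\frac{S_P\,[Q]-S_Q\,[P]}{[d]},\qquad
\CT_w\,(1-w^2)\Phi=\frac{[P-Q]}{[d]}. \]
\end{lemma}

\begin{proof}
As $\Phi$ is a Laurent polynomial, we may compute in the field of formal Laurent
series $\mathbb Q(y)((w))$. There the reciprocal of the denominator of
\eqref{eq-Phi} is
\[ \Omega=\frac{w^d}{(1-w^dy^d)(1-w^dy^{-d})}=\sum_{k\ge1}[k]_{y^d}\,w^{dk}
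=\frac1{[d]_y}\sum_{j>0,\ d\mid j}[j]_y\,w^j. \]
Let $k$ be $P$ or $Q$. All exponents in $[k]_w=w^{1-k}+w^{3-k}+\dots+w^{k-1}$
are divisible by $d$, and $(1-w^2)[k]_w=w^{1-k}-w^{1+k}$. Hence
\[ \CT_w\,[k]_w\Omega=S_k/[d],\qquad\CT_w\,(1-w^2)[k]_w\Omega=[k-1]/[d]. \]
The first formula of the lemma follows. So does the second, since
$[P-1][Q]-[P][Q-1]=[P-Q]$ by \eqref{eq-add}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-ct}}

(a) Take $d=2$ and put $k=z+b+1$. Then $S_P=[k][k+1]$ and $S_Q=[z][z+1]$, while
$[P]=[k+1]^2-[k]^2$ and $[Q]=[z+1]^2-[z]^2$ by \eqref{eq-add}. Thus
\[ S_P[Q]-S_Q[P]=\big([k][z+1]-[k+1][z]\big)\big([k+1][z+1]+[k][z]\big). \]
The first factor is $[k-z]=[b+1]$, so Lemma~\ref{lem-key} gives
$\CT_u\chi(uv,u/v)=A_z+A_{z-1}$. Next, \eqref{eq-Phi} with $d=1$ gives
\begin{equation}\label{eq-psi}
\chi(v,-v)=(-1)^b\,[q][p]/[2].
\end{equation}
This equals $(-1)^b(A_z-A_{z-1})$, because $[p]=[k+1][z+1]-[k][z]$.

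\smallskip
(b) This is the second formula of Lemma~\ref{lem-key}: $P-Q$ is $2b+2$ for
$d=2$, and $2z+1$ for $d=1$.

\smallskip
(c) The lemma with $d=1$ gives $\CT_t\chi(s,t)=S_p[q]-S_q[p]$ in the variable
$s$. For positive $j\equiv_2l$ we have $\CT_s[j][l]=\min(j,l)$. As $p-1=q+2z$,
we obtain
\[ \CT_s\CT_t\chi=zq+\big(q+(q-2)+\cdots\big)-\big((q-1)+(q-3)+\cdots\big)
=zq+\lceil q/2\rceil=\xi_1. \]
At $s=i$ we have $[j]=0,1,0,-1$ for $j\equiv_40,1,2,3$, and so
$S_j=\delta(j\equiv_42)$. Hence
\[ \CT_t\chi(i,t)=\delta(b+2z\equiv_40)\,[b+1]_i-\delta(b\equiv_41)\,[b+2z+2]_i
=\xi_2. \]

(d) By \eqref{eq-psi} and $1/[2]=v/(1+v^2)$,
\[ (1-v^4)\psi=(-1)^b[q]\,(v^{2-p}-v^{2+p})
=(-1)^b\sum_{j=z}^{z+b}v^{-2j}+(\text{positive powers of }v). \]
The constant term is $(-1)^b\delta(z=0)$. After multiplication by
$(1+v^2)^{-1}=1-v^2+v^4-\cdots$, it becomes
$(-1)^b\sum_{j=z}^{z+b}(-1)^j=(-1)^z\delta(b\equiv_20)$. \qed

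\begin{remark}
The product $A_z(v)$ is the character of $\GL(3)$ of highest weight $(z+b,z,0)$
at $\diag(v^2,1,v^{-2})$; such values are also studied in \cite{King}. Its
appearance here is in line with the known relations between $\SO(n-k)$-invariants
in representations of $\SO(n)$ and representations of $\GL(k)$, for which see
\cite{Gel,LR}. In our case $\USp(4)/\{\pm I\}\simeq\SO(5)$, and $\U(1)$ maps
onto $\SO(2)$.
\end{remark}

\begin{thebibliography}{CFKRS}

\bibitem[BG]{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic
polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006),
227--274.

\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating,
M. O. Rubinstein and N. C. Snaith, \emph{Autocorrelation of random matrix
polynomials}, Comm. Math. Phys. \textbf{237} (2003), 365--395.

\bibitem[FKRS]{FKRS} F. Fit\'e, K. S. Kedlaya, V. Rotger and A. V. Sutherland,
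\emph{Sato--Tate distributions and Galois endomorphism modules in genus $2$},
Compos. Math. \textbf{148} (2012), 1390--1442.

\bibitem[FKS1]{FKS} F. Fit\'e, K. S. Kedlaya and A. V. Sutherland,
\emph{Sato--Tate groups of some weight $3$ motives}, Contemp. Math.
\textbf{663} (2016), 57--101.

\bibitem[FKS2]{FKS3} F. Fit\'e, K. S. Kedlaya and A. V. Sutherland,
\emph{Sato--Tate groups of abelian threefolds}, arXiv:2106.13759.

\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation theory: a first
course}, Grad. Texts in Math. 129, Springer, 1991.

\bibitem[Gel]{Gel} S. S. Gelbart, \emph{A theory of Stiefel harmonics}, Trans.
Amer. Math. Soc. \textbf{192} (1974), 29--50.

\bibitem[How]{Howe} R. Howe, \emph{Perspectives on invariant theory: Schur
duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc.
\textbf{8} (1995), 1--182.

\bibitem[JM]{JM} M. Jimbo and T. Miwa, \emph{On a duality of branching rules for
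affine Lie algebras}, Adv. Stud. Pure Math. \textbf{6} (1985), 17--65.

\bibitem[KS]{KS} N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius
eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[Kin]{King} R. C. King, \emph{Generating functions for some series of
characters of classical Lie groups}, arXiv:2303.00576.

\bibitem[Kos]{Kos} B. Kostant, \emph{A formula for the multiplicity of a
weight}, Trans. Amer. Math. Soc. \textbf{93} (1959), 53--73.

\bibitem[LR]{LR} E. A. Lauret and F. Rossi Bertone, \emph{On the $\SO(n+3)$ to
$\SO(n)$ branching multiplicity space}, arXiv:1805.03109.

\bibitem[LO]{LO} K.-H. Lee and S.-j. Oh, \emph{Auto-correlation functions of
Sato--Tate distributions and identities of symplectic characters}, Adv. Math.
\textbf{401} (2022), 108309; arXiv:2006.06116.

\bibitem[Pet]{Pet} D. Petersen, \emph{Cohomology of local systems on loci of
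$d$-elliptic abelian surfaces}, arXiv:1004.5462.

\bibitem[Ree]{Ree} M. Reeder, \emph{Weyl group characters afforded by zero
weight spaces}, arXiv:1910.02463.

\bibitem[Tsu]{Tsu} C. Tsukamoto, \emph{Spectra of Laplace--Beltrami operators on
$\SO(n+2)/\SO(2)\times\SO(n)$ and $\Sp(n+1)/\Sp(1)\times\Sp(n)$}, Osaka J. Math.
\textbf{18} (1981), 407--426.

\end{thebibliography}

\end{document}
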